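# Helmholtz finite elements beyond the threshold "k(kh)^{2p} small"

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Wu proved preasymptotic error estimates for the $hp$-FEM and the continuous interior penalty method (CIP-FEM) when $kh/p\lesssim k^{-1/(p+1)}$. For fixed $p$, the best known condition is that $k(kh)^{2p}$ be sufficiently small. We prove unique solvability and error estimates when $kh/p\le c_0k^{-1/(4p)}$, with explicit dependence on $k,h,p$. The constants are independent of $k,h,p$ when $kh/p\le c_0k^{-1/(2p)}$. An example with $p=1$ shows that they must grow beyond this second range. Finally, if all normal derivative jumps are penalized, then for fixed $p$ no mesh condition is needed.

## 1. Setting and results

### 1.1 The problem and the methods

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded domain with analytic boundary $\Gamma$ and outer normal $\nu$. Assume $x\cdot\nu\ge c_\Omega>0$ on $\Gamma$. For $k\ge1$, $f\in L^2(\Omega)$ and $g\in H^{1/2}(\Gamma)$, let $u$ solve
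$$-\Delta u-k^2u=f\ \text{ in }\Omega,\qquad \partial_\nu u+iku=g\ \text{ on }\Gamma .$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2(\Omega)$, $\langle\cdot,\cdot\rangle$ for $L^2(\Gamma)$, and $\|\cdot\|_D$ for the norm of $L^2(D)$. Put $\|v\|_k^2=\|\nabla v\|^2+k^2\|v\|^2$. The multiplicative trace inequality gives $k\|v\|_\Gamma^2\lesssim\|v\|_k^2$.

The meshes are those of [ZW, MS]. They are conforming triangulations of $\Omega$ by curved simplices $K=F_K(\hat K)$. The element maps induce the same parametrization on shared edges and faces, and
$$|\partial^\alpha F_K|\le(\Upsilon h)^{|\alpha|}|\alpha|!\quad(|\alpha|\ge1),\qquad |(F_K')^{-1}|\le\Upsilon/h. \tag{1}$$
Let $V_h$ be the space of continuous mapped polynomials of degree $p$. The discrete solution $u_h\in V_h$ satisfies, for all $v\in V_h$,
$$B_h(u_h,v):=(\nabla u_h,\nabla v)-k^2(u_h,v)+ik\langle u_h,v\rangle+iJ(u_h,v)=(f,v)+\langle g,v\rangle. \tag{2}$$
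Here, with $e$ running over the interior faces,
$$J(w,v)=\sum_{j=1}^q\sum_e\gamma_j\Big(\frac{h_e}{p^2}\Big)^{2j-1}\int_e[\partial_\nu^jw]\,\overline{[\partial_\nu^jv]},\qquad |v|_J^2=J(v,v).$$
We consider two methods.

* **(S)** $q=1$ and $0\le\gamma_1\le\bar\gamma$. This is the method of [ZW]. For $\gamma_1=0$ it is the standard FEM.
* **(F)** $q=p$ and $\gamma_1,\dots,\gamma_p>0$ are fixed. This is the fully penalized method of [ZW, Remark 5.2] and [DW].

For $w\in H^1(\Omega)$ and $v_h\in V_h$, put
$$\|w-v_h\|_{\mathcal H}^2=\|w-v_h\|_k^2+|v_h|_J^2,\qquad \mathcal E(w)=\inf_{v_h\in V_h}\|w-v_h\|_{\mathcal H}.$$
Let $C_{\rm st}$ be the best constant in $\|u_h\|_{\mathcal H}\le C_{\rm st}\|f\|$ for $g=0$. We set $C_{\rm st}=\infty$ if (2) is singular.

### 1.2 Best previous results

**Uniformly in $p$.** Zhu and Wu [ZW, Theorem 4.1, Corollary 4.4] proved the following for (S). There are $C_0,\sigma_0>0$ such that, if
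$$kh/p\le C_0(p/k)^{1/(p+1)}, \tag{3}$$
then $C_{\rm st}\lesssim1$ and, with $\theta_0=p^{-1}(kh/\sigma_0p)^p$,
$$\|u-u_h\|_{\mathcal H}\lesssim(1+k\theta_0)\mathcal E(u),\qquad \|u-u_h\|\lesssim(h/p+\theta_0)\mathcal E(u). \tag{4}$$
Their norm has $k\|v\|_\Gamma^2$ in place of $k^2\|v\|^2$. The two formulations are equivalent by [ZW, Lemma 3.5].

Melenk and Sauter [MS] proved quasi-optimality for $p\gtrsim\log k$ and $kh/p$ small. See [GMS1] for a recent extension to general scatterers. I know of no improvement of (3) that is uniform in $p$.

**For fixed $p$.** Stability and (4) hold, with $p$-dependent constants, when $k(kh)^{2p}$ is *sufficiently small*. This threshold was found in one dimension by Ihlenburg and Babuška [IB]. In higher dimensions the result is due to Wu [W] for $p=1$, to Du and Wu [DW] for all $p$, and to Galkowski and Spence [GS] for general scattering problems.

The same condition is the known one even for existence of the FEM solution on general meshes; see the discussion in [GMS2]. Singular meshes exist [BSTV], although for $p=1$ almost every mesh is nonsingular [GMS2].

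**With positive penalties.** For $p=1$, Wu [W] obtained uniform stability without a mesh condition. For fixed $p\ge2$, [ZW, Theorem 5.1] gives $C_{\rm st}\lesssim1+k^{-1}h^{-2}$. With higher-order, $h$-dependent penalties, [ZW, Remark 5.2] announces $1+k^{-1}h^{-2p/(2p-1)}$. Both bounds grow with $k$ when $kh\simeq1$.

### 1.3 New results

**Theorem 1.** Consider (S). There are $c_0,\sigma,C>0$, depending only on $\Omega,\Upsilon,\bar\gamma$, with the following property. Put
$$\theta=\Big(\frac{kh}{\sigma p}\Big)^p,\qquad M=k\theta^2 .$$
If
$$kh/p\le c_0\,k^{-1/(4p)}, \tag{5}$$
then (2) is uniquely solvable, $C_{\rm st}\le Ce^{CM^2}$, and
$$\|u-u_h\|_{\mathcal H}\le C\big(1+e^{CM^2}k\theta\big)\mathcal E(u),\qquad \|u-u_h\|\le C\big(h/p+e^{CM^2}\theta\big)\mathcal E(u).$$

This improves the known results in three ways.

1. We may take $c_0\le\sigma$. Then $kh/p\le c_0k^{-1/(2p)}$ implies $M\le1$, so (4) holds uniformly in $p$. (The factor $p^{-1}$ is recovered by halving $\sigma$.) Compared with (3), the admissible $h$ is larger by a factor $\simeq k^{(p-1)/(2p(p+1))}$. This tends to infinity whenever $2\le p=o(\log k)$.
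2. For fixed $p$ and large $k$, the hypothesis "$k(kh)^{2p}$ sufficiently small" becomes "$k(kh)^{2p}$ bounded by any given constant".
3. The discrete solution exists on every mesh with $k(kh)^{4p}$ small. For the linear FEM, this replaces $h\le ck^{-3/2}$ by $h\le ck^{-5/4}$.

**Theorem 2.** Consider (F). There are $k_0,C$, depending only on $\Omega,\Upsilon,p,\gamma_1,\dots,\gamma_p$, such that for all $k\ge k_0$ and **all** $h$ we have $C_{\rm st}\le C$ and
$$\|u-u_h\|_{\mathcal H}\le C\big(1+k(kh)^p\big)\mathcal E(u),\qquad \|u-u_h\|\le C\big(h+(kh)^p\big)\mathcal E(u).$$

**Theorem 3.** Consider the linear FEM on the unit disc. There are $\Upsilon,c>0$ with the following property. For every $\mu\ge1$ there are arbitrarily large $k$, and meshes satisfying (1) with $k^3h^2=\mu$, for which $C_{\rm st}\ge ce^{c\mu}$.

Thus an exponential factor in the stability bound of Theorem 1 is unavoidable. For the linear FEM on the disc, stability uniform over all meshes with $k^3h^2\le\mu$ holds for each fixed $\mu$ and large $k$, but not uniformly in $\mu$.

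I do not close the gap between $e^{cM}$ and $e^{CM^2}$, and the lower bound is proved only for $p=1$. None of the theorems says that the error is small when $M$ is large.

### 1.4 Method and credit

A discrete solution is close to a function that solves the Helmholtz equation up to a relative perturbation of size $M$. The usual duality argument absorbs this perturbation only when $M$ is small. We use a Carleman weight $e^{\tau|x|^2/2}$, which gains a factor $\tau^{-1/2}$, and take $\tau\simeq M^2$. The constraint $\tau\lesssim k$ gives (5).

Several ingredients come from elsewhere.

* Making the form coercive with a smoothing operator is due to [GS]. Fourier cutoffs appear in [MS].
* Elliptic reconstruction is due to Makridakis and Nochetto [MN].
* Lü and Wang [LW] use a shifted reconstruction and weighted test functions to transfer Carleman estimates for a fixed elliptic operator to Galerkin schemes. Our transfer has the same structure, but is explicit in $k$ and $p$ and handles the impedance boundary term.
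* Lemma 5 uses the Morawetz multiplier. Lemma 6 uses the Morrey–Nirenberg nested-domain induction, in the parameter-explicit spirit of [MS].
* Theorem 2 follows the strategy of [W]. Lemma 10 replaces the identity $\Delta u_h|_K=0$, which is available only for $p=1$.

Besides textbook facts, the proofs use two cited results. One is the result (3)–(4), including $C_{\rm st}\lesssim 1$, used only for $p>k$. The other is [ZW, Lemma 3.2], which for (S) gives
$$\mathcal E(z)\lesssim(h/p)\|z\|_{H^2(\Omega)}\qquad\text{if }kh\le p. \tag{6}$$

## 2. The weighted continuous problem

In this section all constants depend only on $\Omega$.

### 2.1 A coercive form

Write $J(w,v)=(\mathsf Jw,\mathsf Jv)_Y$, where $\mathsf Jv$ is the vector of scaled jumps and $Y=L^2(\bigcup e)^q$. Let $\mathcal H=H^1(\Omega)\times Y$, with $\|(v,y)\|_{\mathcal H}^2=\|v\|_k^2+\|y\|_Y^2$.

A discrete function $v_h$ is represented by $\mathbf v_h=(v_h,\mathsf Jv_h)$. A solution $w$ of a continuous problem, or any function to be approximated, is represented by $(w,0)$. This agrees with the notation of §1. The first component of a bold letter is denoted by the plain letter.

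For $\tau\ge0$ let $\omega=e^{\tau|x|^2/2}$, acting on both components, and put
$$X_\pm=\{\omega^{\pm1}\mathbf v_h:v_h\in V_h\}.$$
For $\mathbf w=(w,y)$ and $\mathbf v=(v,y')$, define
$$\mathcal B_\tau(\mathbf w,\mathbf v)=(\nabla w-\tau xw,\nabla v+\tau xv)-k^2(w,v)+ik\langle w,v\rangle+i(y,y')_Y .$$
Then $\mathcal B_\tau(\omega\mathbf w_h,\omega^{-1}\mathbf v_h)=B_h(w_h,v_h)$. The associated differential and boundary operators are
$$P_\tau w=-\Delta w+2\tau x\cdot\nabla w+(d\tau-\tau^2|x|^2-k^2)w,\qquad R_\tau w=\partial_\nu w+(ik-\tau x\cdot\nu)w .$$

Let $\Pi_\Lambda$ be the Fourier projection of $L^2(\mathbb R^d)$ onto $|\xi|\le\Lambda k$. Let $v^0$ denote extension by zero. Put $Lv=(\Pi_{\Lambda_0}v^0)|_\Omega$ and
$$\mathcal A_\tau(\mathbf w,\mathbf v)=\mathcal B_\tau(\mathbf w,\mathbf v)+2k^2(Lw,v).$$

**Lemma 4.** There are $\Lambda_0,C_A\ge1$ and $c_1\in(0,\frac12]$ such that, for $0\le\tau\le c_1k$,
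$$|\mathcal A_\tau(\mathbf w,\mathbf v)|\le C_A\|\mathbf w\|_{\mathcal H}\|\mathbf v\|_{\mathcal H},\qquad (\operatorname{Re}+\operatorname{Im})\,\mathcal A_\tau(\mathbf v,\mathbf v)\ge\tfrac12\|\mathbf v\|_{\mathcal H}^2 .$$

*Proof.* Continuity is clear. Extension by zero is bounded on $H^{1/4}$, so
$$((I-L)v,v)=\|(I-\Pi_{\Lambda_0})v^0\|_{\mathbb R^d}^2\lesssim(\Lambda_0k)^{-1/2}\|v\|^{3/2}\|v\|_{H^1}^{1/2}\lesssim\Lambda_0^{-1/2}k^{-2}\|v\|_k^2 .$$
For large $\Lambda_0$ this gives
$$\operatorname{Re}\mathcal A_0(\mathbf v,\mathbf v)=\|v\|_k^2-2k^2((I-L)v,v)\ge\tfrac34\|v\|_k^2.$$
Also $\operatorname{Im}\mathcal A_0(\mathbf v,\mathbf v)\ge\|y'\|_Y^2$. Finally, $\mathcal A_\tau-\mathcal A_0$ has norm $O(\tau/k)$. ∎

From now on $0\le\tau\le c_1k$.

### 2.2 A Carleman estimate

It is essential that the boundary term below involves only low frequencies.

**Lemma 5.** There is $\Lambda\ge\Lambda_0$ with the following property. Put $\mathcal W=\operatorname{Ran}\Pi_\Lambda$ and
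$$|v|_*=\sup\{|\langle v,\phi\rangle|:\phi\in\mathcal W,\ \|\phi\|_{\mathbb R^d}\le1\}.$$
Then every $v\in H^2(\Omega)$ with $R_\tau v=0$ satisfies
$$\|v\|_k\lesssim(1+\tau)^{-1/2}\|P_\tau v\|+k^{1/2}|v|_* .$$

*Proof.* Put $Zv=2x\cdot\nabla v+(d-1)v$ and $\kappa=k^2+\tau^2|x|^2-\tau$. Then $P_\tau v=-\Delta v-\kappa v+\tau Zv$. Integration by parts gives
$$\begin{aligned}\operatorname{Re}(P_\tau v,Zv)={}&\|\nabla v\|^2+\int_\Omega(\kappa+x\cdot\nabla\kappa)|v|^2+\tau\|Zv\|^2\\&+\int_\Gamma(x\cdot\nu)(|\nabla v|^2-\kappa|v|^2)-\operatorname{Re}\langle\partial_\nu v,Zv\rangle .\end{aligned}$$
We have $\kappa+x\cdot\nabla\kappa\ge k^2/2$, $|\kappa|\lesssim k^2$ and $\|Zv\|\lesssim\|v\|_k$. On $\Gamma$ we have $x\cdot\nu\ge c_\Omega$ and $|\partial_\nu v|\lesssim k|v|$. Put $s=k\|v\|_\Gamma+\|\nabla v\|_\Gamma$. Young's inequality gives
$$\|v\|_k^2+s^2\lesssim(1+\tau)^{-1}\|P_\tau v\|^2+k^2\|v\|_\Gamma^2 . \tag{7}$$

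Extend $v|_\Gamma$ to $\mathbb R^d$ by $V(y+t\nu(y))=v(y)\chi(kt)$ for $y\in\Gamma$. Here $\chi$ is a fixed cutoff with small support and $\chi(0)=1$. Then
$$k\|V\|_{\mathbb R^d}+\|\nabla V\|_{\mathbb R^d}\lesssim k^{-1/2}s.$$
For $\phi=\Pi_\Lambda V$ we obtain, with constants independent of $\Lambda$,
$$\|\phi\|_{\mathbb R^d}\lesssim k^{-3/2}s,\qquad \|V-\phi\|_\Gamma^2\lesssim\|V-\phi\|_{\mathbb R^d}\|V-\phi\|_{H^1(\mathbb R^d)}\lesssim\Lambda^{-1}k^{-2}s^2 .$$
Hence
$$k^2\|v\|_\Gamma^2=k^2\langle v,V-\phi\rangle+k^2\langle v,\phi\rangle\lesssim\Lambda^{-1/2}s^2+k^{1/2}|v|_*\,s .$$
Insert this in (7), fix $\Lambda$ large, and absorb the terms in $s$. ∎

Since $\|\phi\|_\Gamma\lesssim k^{1/2}\|\phi\|_{\mathbb R^d}$ for $\phi\in\mathcal W$, we also have
$$|v|_*\lesssim k^{1/2}\|v\|_\Gamma\qquad(v\in H^1(\Omega)). \tag{8}$$

### 2.3 Regularity, uniformly in the order

Suppose $|\partial^\alpha\Phi|\le(As)^{|\alpha|}|\alpha|!$ for $|\alpha|\ge1$. Faà di Bruno's formula gives, for $|\alpha|=n\le4k$,
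$$|\partial^\alpha(v\circ\Phi)|\le(Cs)^n\sum_{|\beta|\le n}\frac{n!}{|\beta|!}|\partial^\beta v|\circ\Phi\le(4Cs)^n\sum_{|\beta|\le n}k^{n-|\beta|}|\partial^\beta v|\circ\Phi, \tag{9}$$
with $C=C(A,d)$.

By Lemma 4, each of the problems
$$\mathcal A_\tau(w,\mathbf v)=(F,v)+\langle G,v\rangle\quad\forall\mathbf v\in\mathcal H,\qquad\qquad \mathcal A_\tau(\mathbf v,w)=(v,F)+\langle v,G\rangle\quad\forall\mathbf v\in\mathcal H \tag{10}$$
has a unique solution, and its $Y$-component is zero.

**Lemma 6.** There is $\lambda\ge1$ such that the solution of either problem satisfies the following.

(a) If $G=0$, then $\|w\|_{H^2}+k\|w\|_k\lesssim\|F\|$.

(b) If $p\le k$, $F=k^2\phi$ and $G=k\psi$ with $\phi,\psi\in\mathcal W$, then
$$N(w):=\max_{|\alpha|\le p+3}(\lambda k)^{-|\alpha|}\|\partial^\alpha w\|\lesssim\|\phi\|_{\mathbb R^d}+\|\psi\|_{\mathbb R^d}.$$

*Proof.* The first problem reads $P_\tau w=F-2k^2Lw$, $R_\tau w=G$. The second is the same with $(\tau,i)$ replaced by $(-\tau,-i)$. These signs play no role below.

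(a) Coercivity gives $k\|w\|_k\lesssim\|F\|$. Hence $\|\Delta w\|+\|\partial_\nu w\|_{H^{1/2}(\Gamma)}\lesssim\|F\|$. Now apply $H^2$ regularity for the Neumann problem.

(b) Normalize the right-hand side to 1. Coercivity gives $\|w\|_k\lesssim k$. So $k^{-2}P_\tau w$ is the restriction of an element of $\mathcal W$ of norm $\lesssim1$. In particular $w\in C^\infty(\overline\Omega)$. Put $n_*=p+3\le4k$.

*Localization.* Cover $\overline\Omega$ by finitely many interior balls and half-balls in analytic boundary normal coordinates, so that the concentric sets of half the radius still cover. We treat a half-ball of radius $R$. Interior balls are treated in the same way, without boundary terms. In the half-ball,
$$\mathcal Lw:=\partial_d^2w+\sum_{i,j<d}a_{ij}\partial_i\partial_jw=k\,b\cdot\nabla w+k^2(b_0w+F_1),$$
and $\partial_dw=k(b_\Gamma w+G_1)$ on $y_d=0$.

The derivatives of order $j$ of all coefficients are bounded by $A^{j+1}j!$, with $A$ independent of $k$ and $\tau$. By (9), $\|\partial^\alpha F_1\|+\|\partial^\alpha G_1\|\lesssim(\lambda_0k)^{|\alpha|}$ for $|\alpha|\le n_*$ and some fixed $\lambda_0\geq 1$.

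Let $D_n$ be the half-ball of radius $R(1-n/(2n_*))$. Fix $\delta\in(0,1]$ with $d^2A\delta^2\le\frac12$, and put
$$S_n=\max_{|\alpha|=n}\delta^{\alpha_d}\|\partial^\alpha w\|_{D_n}.$$
Choose a constant $C'\ge1$ with $S_0\le C'$ and $S_1\le C'k$. We claim that $S_n\le C'(\lambda_1k)^n$ for $n\le n_*$, provided $\lambda_1\ge\max(8A,\lambda_0)$ is large.

*Induction step.* Assume the claim up to order $n+1$, where $n+2\le n_*$. Put $Q=C'k(\lambda_1k)^{n+1}$. The constants below are independent of $n$ and $\lambda_1$.

Apply $\partial^\beta$, $|\beta|=n$, to the equation. The terms in which $j$ derivatives fall on a coefficient carry a total factor at most
$$\binom njA^{j+1}j!\le A(4Ak)^j.$$
In the commutator with $\mathcal L$, only $j\ge1$ occurs. Summing geometric series with ratio $4A/\lambda_1\le\frac12$ gives
$$\delta^{\beta_d}\|\mathcal L\partial^\beta w\|_{D_{n+1}}\lesssim Q. \tag{11}$$

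Suppose $\beta_d=0$. Then $v=\partial^\beta w$ has Neumann datum $g_\beta=k\partial^\beta(b_\Gamma w+G_1)$. The same summation gives $\|\nabla g_\beta\|_{D_{n+1}}+k\|g_\beta\|_{D_{n+1}}\lesssim Q$.

Take a radial cutoff between $D_{n+2}$ and $D_{n+1}$. Its derivatives of order $j\le2$ are $O(n_*^j)=O(k^j)$. The Neumann $H^2$ estimate, applied to $v$ times this cutoff, yields
$$\|\nabla^2v\|_{D_{n+2}}\lesssim\|\mathcal Lv\|+k\|\nabla v\|+k^2\|v\|+\|\nabla g_\beta\|+k\|g_\beta\|\lesssim Q,$$
where the middle norms are over $D_{n+1}$. This bounds all $\partial^\alpha w$ with $|\alpha|=n+2$ and $\alpha_d\le2$.

If $\alpha_d>2$, write $\partial^\alpha=\partial_d^2\partial^\beta$. The form of $\mathcal L$ and (11) give
$$\delta^{\alpha_d}\|\partial^\alpha w\|_{D_{n+2}}\le CQ+d^2A\delta^2S_{n+2}.$$
Altogether $S_{n+2}\le CQ+\frac12S_{n+2}$. So $\lambda_1\ge2C$ closes the induction. Transforming back with (9) proves (b). ∎

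## 3. Discrete stability and error estimates

In this section $p\le k$, and $\theta>0$ is any number. We use two hypotheses on the discrete space.

* **(H1)** For each $\mathbf x\in X_+$ there is $\mathbf x'\in X_-$ with $\|\mathbf x-\mathbf x'\|_{\mathcal H}\le(8C_A)^{-1}\|\mathbf x\|_{\mathcal H}$.
* **(H2)** $\operatorname{dist}_{\mathcal H}(w,X_\pm)\le\theta kN(w)$ for all $w\in H^{p+3}(\Omega)$.

For $\tau=0$, (H1) is trivial. We record two consequences.

First, (H1) and Lemma 4 give $|\mathcal A_\tau(\mathbf x,\mathbf x')|\gtrsim\|\mathbf x\|_{\mathcal H}\|\mathbf x'\|_{\mathcal H}$. Since $\dim X_+=\dim X_-$, each $v\in H^1(\Omega)$ has a unique projection $\mathbf x\in X_+$ whose error $\boldsymbol\eta=v-\mathbf x$ satisfies $\mathcal A_\tau(\boldsymbol\eta,X_-)=0$. Moreover,
$$\|\boldsymbol\eta\|_{\mathcal H}\lesssim\operatorname{dist}_{\mathcal H}(v,X_+). \tag{12}$$

Second, let $w$ solve the second problem in (10), with data as in Lemma 6(b). Orthogonality and (H2) give
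$$|k^2(\eta,\phi)+k\langle\eta,\psi\rangle|=|\mathcal A_\tau(\boldsymbol\eta,w)|\lesssim\theta k\,\|\boldsymbol\eta\|_{\mathcal H}\big(\|\phi\|_{\mathbb R^d}+\|\psi\|_{\mathbb R^d}\big).$$
Taking suprema over $\phi$ and $\psi$ separately, we obtain
$$k\|L\eta\|+|\eta|_*\lesssim\theta\|\boldsymbol\eta\|_{\mathcal H}. \tag{13}$$

**Proposition 7.** There are $c_2,C>0$, depending only on $\Omega$, such that (H1), (H2) and
$$k\theta^2\le c_2\sqrt{1+\tau} \tag{14}$$
imply $C_{\rm st}\le Ce^{C\tau}$.

*Proof.* Since $1+\tau\le2k$, (14) gives $\theta^2\le k^{1/2}\theta^2\le\sqrt2c_2$. In particular we may assume $\theta\le1$.

Let $u_h$ be any solution of (2) with $g=0$. Put $\mathbf x=\omega\mathbf u_h$ and $U=\|\mathbf x\|_{\mathcal H}$. Then
$$\mathcal A_\tau(\mathbf x,\mathbf z)=(\omega f+2k^2L(\omega u_h),z)\qquad\forall\mathbf z\in X_- .$$
Let $w_1$ and $w_2$ solve the first problem in (10) with $G=0$, and with $F=\omega f$ and $F=2k^2L(\omega u_h)$ respectively. Then $\mathbf x$ is the projection of $v=w_1+w_2$. Put $\boldsymbol\eta=v-\mathbf x$. By (12), (H2) and Lemma 6,
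$$\|\boldsymbol\eta\|_{\mathcal H}\lesssim\|w_1\|_k+\theta kN(w_2)\lesssim k^{-1}\|\omega f\|+\theta U .$$

The function $v$ lies in $H^2(\Omega)$ and satisfies $R_\tau v=0$ and $P_\tau v=\omega f-2k^2L\eta$. By (13) and (8),
$$\begin{aligned}\|P_\tau v\|&\lesssim\|\omega f\|+k\theta^2U,\\ k^{1/2}|v|_*&\le k^{1/2}\big(|\eta|_*+|\omega u_h|_*\big)\lesssim\|\omega f\|+k^{1/2}\theta^2U+k\|\omega u_h\|_\Gamma .\end{aligned}$$
Now use $U\le\|v\|_k+\|\boldsymbol\eta\|_{\mathcal H}$ and Lemma 5:
$$U\lesssim\|\omega f\|+k\|\omega u_h\|_\Gamma+\Big(\frac{k\theta^2}{\sqrt{1+\tau}}+k^{1/2}\theta^2+\theta\Big)U .$$
For small $c_2$ the last term is absorbed.

We have $1\le\omega\le e^{C\tau}$, and $\|u_h\|_{\mathcal H}\lesssim U$ because $\tau\le k$. Testing (2) with $u_h$ and taking imaginary parts gives $k^2\|u_h\|_\Gamma^2\le\|f\|\,\|u_h\|_{\mathcal H}$. Therefore
$$\|u_h\|_{\mathcal H}\lesssim e^{C\tau}\big(\|f\|+\|f\|^{1/2}\|u_h\|_{\mathcal H}^{1/2}\big),$$
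and so $\|u_h\|_{\mathcal H}\lesssim e^{2C\tau}\|f\|$. This proves uniqueness, hence existence, and the bound. ∎

The error estimates need one more hypothesis.

* **(H3)** $\mathcal E(z)\lesssim(h/p)\big(\|z\|_{H^2}+k\|z\|_k\big)$ for all $z\in H^2(\Omega)$.

**Proposition 8.** Assume (H2) for $\tau=0$, (H3), and $C_{\rm st}<\infty$. Then
$$\|u-u_h\|_{\mathcal H}\lesssim(1+C_{\rm st}k\theta)\mathcal E(u),\qquad \|u-u_h\|\lesssim(h/p+C_{\rm st}\theta)\mathcal E(u).$$

*Proof.* Take $\tau=0$. Let $\tilde u_h$ be the projection of $u$, with error $\boldsymbol\eta$. By (12), $\|\boldsymbol\eta\|_{\mathcal H}\lesssim\mathcal E(u)$.

Let $z$ solve the second problem in (10) with $F=\eta$ and $G=0$. By orthogonality, (H3) and Lemma 6(a),
$$\|\eta\|^2=\mathcal A_0(\boldsymbol\eta,z)\lesssim\mathcal E(u)\,\mathcal E(z)\lesssim(h/p)\,\mathcal E(u)\|\eta\| .$$

The difference $\xi=u_h-\tilde u_h$ satisfies
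$$B_h(\xi,v_h)=\mathcal B_0(\boldsymbol\eta,\mathbf v_h)=-2k^2(L\eta,v_h)\qquad\forall v_h\in V_h.$$
So (13) gives $k\|\xi\|\le\|\xi\|_{\mathcal H}\lesssim C_{\rm st}k\theta\,\mathcal E(u)$. The triangle inequality finishes the proof. ∎

## 4. Proof of Theorem 1

Here constants depend only on $\Omega,\Upsilon,\bar\gamma$. Losses of size $C^p$ only change $\sigma$ and $c_0$, so elementary interpolation suffices.

**Lemma 9.** Consider (S). There are $C_1\ge1/c_1$ and $\sigma\in(0,\sigma_0]$ such that, if $p\le k$, $kh\le p$ and $0\le\tau\le C_1^{-p}k$, then (H1) and (H2) hold with $\theta=(kh/\sigma p)^p$.

*Proof.* Let $I_h$ be Lagrange interpolation at the mapped equispaced nodes, and let $\hat I$ be its reference version. In barycentric coordinates $t_0,\dots,t_d$, the nodal basis functions are $\prod_i\binom{pt_i}{\alpha_i}$ with $|\alpha|=p$.

For $t\ge0$ we have $|\binom tj|\le2^t$. This is clear for $t\le1$ and follows in general from Pascal's rule. So each basis function is bounded by $2^p$. With the Markov and Nikolskii inequalities, we obtain
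$$\|\hat Iv\|_{C^1(\hat K)}\le C^p\|v\|_{C^0(\hat K)},\qquad \|\pi\|_{C^1(\hat K)}\le C^p\|\pi\|_{\hat K}\quad(\pi\in\mathcal P_p). \tag{15}$$

Since $\tau h\le2^{-p}p\le1$, we have $\omega\simeq\omega_K$ on $K$, where $\omega_K$ is the value at a vertex. For continuous, piecewise $C^1$ functions $r$, scaling and $\tau h\le kh\le p$ give
$$\|\omega^{\pm1}(r,\mathsf Jr)\|_{\mathcal H}^2\lesssim p^2h^{d-2}\sum_K\omega_K^{\pm2}\|r\circ F_K\|_{C^1(\hat K)}^2 . \tag{16}$$

*Proof of (H1).* Given $\mathbf x=\omega\mathbf v_h$, put $z_h=I_h(\omega^2v_h)$, $\mathbf x'=\omega^{-1}\mathbf z_h$ and $r=\omega^2v_h-z_h$. Since $q=1$ and $v_h$ is continuous, $\mathsf J(\omega^2v_h)=\omega^2\mathsf Jv_h$. Thus $\mathbf x-\mathbf x'=\omega^{-1}(r,\mathsf Jr)$.

On $K$ we have
$$r=(I-I_h)\big((\omega^2-\omega_K^2)v_h\big),\qquad \|(\omega^2-\omega_K^2)\circ F_K\|_{C^1}\lesssim\tau h\,\omega_K^2.$$
By (15), $\|r\circ F_K\|_{C^1}\le C^p\tau h^{1-d/2}\omega_K^2\|v_h\|_K$. Then (16) gives
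$$\|\mathbf x-\mathbf x'\|_{\mathcal H}\le C^p\tau\|\omega v_h\|\le C^p(\tau/k)\|\mathbf x\|_{\mathcal H}.$$
This is (H1) for large $C_1$.

*Proof of (H2).* Put $W=\omega^{\mp1}w$, $z_h=I_hW$ and $r=W-z_h$. Since $W\in C^1(\overline\Omega)$, we have $w-\omega^{\pm1}\mathbf z_h=\omega^{\pm1}(r,\mathsf Jr)$. Put
$$N_K^2=\sum_{|\alpha|\le p+3}(\lambda k)^{-2|\alpha|}\|\partial^\alpha w\|_K^2,\qquad\text{so that}\quad\sum_KN_K^2\le C^pN(w)^2.$$

Cauchy's estimate on polydiscs of radius $|\alpha|/k\le4$ gives $|\partial^\alpha\omega^{\mp1}|\le(Ck)^{|\alpha|}\omega^{\mp1}$ for $|\alpha|\le p+3$. By Leibniz's rule, (1) and (9),
$$\|\partial^\alpha(W\circ F_K)\|_{\hat K}\le C^ph^{-d/2}(kh)^{|\alpha|}\omega_K^{\mp1}N_K\qquad(|\alpha|\le p+3).$$
Since $H^2(\hat K)\subset C^0(\hat K)$ and $(1+kh)^2\le C^p$, the same bound holds in the maximum norm for $|\alpha|=p+1$.

Subtract the Taylor polynomial of degree $p$, which $\hat I$ reproduces. Using (15) and $p!\ge(p/e)^p$, we get
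$$\|r\circ F_K\|_{C^1}\le C^ph^{1-d/2}\,k\,(kh/p)^p\,\omega_K^{\mp1}N_K .$$
Now (16) gives $\operatorname{dist}_{\mathcal H}(w,X_\pm)\le(Ckh/p)^pkN(w)$. ∎

*Proof of Theorem 1.* Take $c_0\le\min(1,C_0,\sigma)$.

If $p>k$, then (5) implies (3), and $\theta_0\le\theta$. The theorem then follows from the result of [ZW].

Let $p\le k$, and choose $\tau=(M/c_2)^2$. Then (14) holds. By (5),
$$\tau/k=c_2^{-2}k\theta^4\le c_2^{-2}(c_0/\sigma)^{4p}\le C_1^{-p},$$
provided $c_0$ is small, independently of $p$. Lemma 9 and Proposition 7 give $C_{\rm st}\le Ce^{CM^2}$.

Lemma 9 also gives (H2) for $\tau=0$, and (6) gives (H3). Proposition 8 yields the error estimates. ∎

## 5. Proof of Theorem 2

Here constants may depend on $p$ and the $\gamma_j$. A subscript $\mathcal T$ denotes elementwise norms. The key is a discrete Gagliardo–Nirenberg inequality, in which the jumps play the role of derivatives of order $p+1$.

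**Lemma 10.** For (F) there is $C_*$ such that
$$\|\nabla v\|\le C_*\big(\ell^{-1}\|v\|+(\ell/h)^p|v|_J\big)\qquad\forall v\in V_h,\ 0<\ell\le1 .$$

*Proof.* Let $h_0$ be a small constant, fixed below. If $\ell\le h$ or $h\ge h_0$, the claim follows from the inverse inequality. So assume $h<\min(\ell,h_0)$.

*Step 1: local polynomials.* On $K$, $v$ is a polynomial of degree $p$ composed with the inverse of $y\mapsto F_K(y/h)$. By (1), this map and its inverse have uniformly bounded derivatives of orders $1,\dots,p+1$. The chain rule and an inverse inequality give
$$\|\nabla^{p+1}v\|_{L^\infty(K)}\lesssim h^{-d/2}\|v\|_{H^p(K)}.$$
Let $\pi_K$ be the Taylor polynomial of degree $p$ of $v|_K$ at a point of $K$, and put $\rho_K=h^p\|v\|_{H^p(K)}$. Then
$$h^{j-1}\|\nabla^j(v-\pi_K)\|_{L^\infty(K)}\lesssim h^{-d/2}\rho_K\qquad(0\le j\le p+1). \tag{17}$$

*Step 2: neighbours.* For a face $e$ of $K$ and $\pi\in\mathcal P_p$,
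$$h^{-1}\|\pi\|_K\lesssim\sum_{j=0}^ph^{j-1/2}\|\partial_\nu^j\pi\|_e .$$
For a flat face this is a scaled equivalence of norms on $\mathcal P_p$. After rescaling to unit size, a curved face is within $O(h)$ of a flat one in $C^1$. So the inequality persists if $h_0$ is small.

Apply it to $\pi_K-\pi_{K'}$, where $e=K\cap K'$. By (17) and the continuity of $v$,
$$h^{-1}\|\pi_K-\pi_{K'}\|_K\lesssim\sum_{j=1}^ph^{j-1/2}\|[\partial_\nu^jv]\|_e+\rho_K+\rho_{K'} . \tag{18}$$

*Step 3: gluing.* Take a smooth partition of unity $\{\chi_K\}$ on $\overline\Omega$, with $\chi_K$ supported within distance $h$ of $K$ and $|\nabla^j\chi_K|\lesssim h^{-j}$. Put $V=\sum_K\chi_K\pi_K$. On $K$,
$$V-\pi_K=\sum_{K'}\chi_{K'}(\pi_{K'}-\pi_K).$$
Each contributing $K'$ is joined to $K$ by a chain of boundedly many face-adjacent elements. Put $D=|v|_J+h^p\|v\|_{H^p(\mathcal T)}$. By (17), (18) and equivalence of norms for polynomials,
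$$\sum_{j=0}^ph^{j-1}\|\nabla^j(v-V)\|_{\mathcal T}+h^p\|\nabla^{p+1}V\|\lesssim D. \tag{19}$$

*Step 4: interpolation.* The inequality $\|V\|_{H^p}\le\varepsilon\|\nabla^{p+1}V\|+C_\varepsilon\|V\|$ and (19) give
$$h^p\|v\|_{H^p(\mathcal T)}\le C(h+\varepsilon)D+C_\varepsilon h^p(\|v\|+ChD).$$
Choosing first $\varepsilon$ and then $h_0$ small, we get $D\lesssim|v|_J+h^p\|v\|$.

Finally, use $\|\nabla V\|\lesssim\ell^{-1}\|V\|+\ell^p\|\nabla^{p+1}V\|$, (19) and $h<\ell\le1$:
$$\|\nabla v\|\lesssim\ell^{-1}\|v\|+(\ell/h)^pD\lesssim\ell^{-1}\|v\|+(\ell/h)^p|v|_J .\qquad∎$$

*Proof of Theorem 2.* Take $k_0=\max(p,2C_*)$ and $\tau=0$. We first check (H3), and (H2) with $\theta=C(kh)^p$.

If $kh\ge1$, both follow by using the approximant $0$. If $kh\le1$, they follow from
$$\|w-I_hw\|_{\mathcal H}\lesssim h^{s-1}\|w\|_{H^s},\qquad s\in\{2,p+1\}.$$
These are the standard interpolation and trace estimates. For $s=2$, the jumps of order $j\ge2$ are bounded by the inverse inequality
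$$h^{j-1/2}\|\nabla^jI_hw\|_{\partial K}\lesssim h\|I_hw\|_{H^2(K)}\lesssim h\|w\|_{H^2(K)}.$$

By Proposition 8, it remains to show $C_{\rm st}\lesssim1$. If $k\theta^2\le c_2$, this is Proposition 7.

Otherwise $(kh)^{-2p}\lesssim k$. Lemma 10 with $\ell=2C_*/k$ then gives, for $v\in V_h$,
$$\|\nabla v\|^2\le\tfrac12k^2\|v\|^2+Ck|v|_J^2 .$$
We also have
$$\|v\|_k^2=4\|\nabla v\|^2-2k^2\|v\|^2-3\operatorname{Re}B_h(v,v),\qquad |v|_J^2\le\operatorname{Im}B_h(v,v).$$
Hence $\|v\|_{\mathcal H}^2\lesssim k|B_h(v,v)|$. So (2) is nonsingular, and for $g=0$,
$$\|u_h\|_{\mathcal H}^2\lesssim k\|f\|\,\|u_h\|\le\|f\|\,\|u_h\|_{\mathcal H}.\qquad∎$$

## 6. Proof of Theorem 3

The numerical wave impedance of an element depends on its length. Alternating two element lengths every quarter wavelength produces a Bragg mirror, as in optics. Two such mirrors trap a discrete wave.

Let $m$ be a large integer, $k=\mu m^2$ and $h=1/(km)$. Then $k^3h^2=\mu$. All constants below are absolute.

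*Step 1: a trapped mode in one dimension.* For small $\phi>0$ define $t=t(\phi)>0$ by
$$\cos\phi=\frac{1-t^2/3}{1+t^2/6},$$
so that $t=\phi+O(\phi^3)$. On an interval of length $t/k$, the linear element matrix of $\int(w'v'-k^2wv)$ is
$$\frac kt\begin{pmatrix}1-t^2/3&-1-t^2/6\\-1-t^2/6&1-t^2/3\end{pmatrix}=\frac{k\zeta}{\sin\phi}\begin{pmatrix}\cos\phi&-1\\-1&\cos\phi\end{pmatrix},\qquad\zeta=\sqrt{1-t^2/12}.$$

A *period* consists of $m$ elements with $\phi_1=\pi/(2m)$, followed by $2m$ elements with $\phi_2=\pi/(4m)$. All elements have length $\simeq h$, and the period has length $\simeq1/k$. Put
$$\rho=\zeta_1/\zeta_2=1-\frac{\pi^2}{128m^2}+O(m^{-4}).$$
Assign the nodal values $\cos(j\phi_1)$, $0\le j\le m$, in the first layer. Assign $-\rho\sin(j\phi_2)$, $0\le j\le2m$, in the second.

The discrete equation holds inside each layer. At the junction the two contributions are $-k\zeta_1$ and $k\zeta_2\rho$, which cancel. At each end of the period the contribution is zero. The end values are $1$ and $-\rho$.

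Repeat the period along $x\ge0$, multiplying the values by $-\rho$ each time, and reflect evenly. This gives nodes $x_i$ and values $U_i$ that solve the homogeneous discrete equation on $\mathbb R$. The amplitude near $x$ lies between $e^{-C\mu|x|}$ and $Ce^{-c\mu|x|}$. In particular,
$$|U_i|\le1,\qquad |U_{i+1}-U_i|\lesssim kh\,e^{-c\mu|x_i|},\qquad h\sum_{|x_i|\le1/4}U_i^2\gtrsim\mu^{-1}. \tag{20}$$

*Step 2: cutoff.* Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi=1$ on $[-\frac14,\frac14]$. Let $W$ be the piecewise linear function with nodal values $U_i\chi(x_i)$. The off-diagonal matrix entries are $a_{i,i\pm1}=-|x_{i\pm1}-x_i|^{-1}+O(k^2h)$. Since $k^2h\ge1$, the residual of $W$ at $x_i$ is
$$r_i=\sum_\pm a_{i,i\pm1}U_{i\pm1}\big(\chi(x_{i\pm1})-\chi(x_i)\big)=-(U_{i+1}-U_{i-1})\chi'(x_i)+O(k^2h^2).$$
By (20), with a smaller $c$, we get $|r_i|\lesssim kh(e^{-c\mu}+kh)$.

*Step 3: two dimensions.* Cover $[-\frac12,\frac12]^2$ by the grid $(x_i,y_j)$ with $y_j=jh$. Cut each rectangle along its rising diagonal. Complete this to a quasi-uniform triangulation of the disc, with the usual curved elements at the circle. Then (1) holds with an absolute constant $\Upsilon$.

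Let $u_h$ have the values $W(x_i)\chi(y_j)$ at the grid nodes and vanish at all other nodes. Let $\varphi_{ij}$ and $\varphi_i$ be the hat functions in two dimensions and one dimension.

On each grid triangle, $\partial_x$ and $\partial_y$ are the difference quotients along the horizontal and vertical edges. Hence
$$(\partial_xu_h,\partial_x\varphi_{ij})=h\chi(y_j)\int W'\varphi_i',$$
$$(\partial_yu_h,\partial_y\varphi_{ij})=\frac{x_{i+1}-x_{i-1}}{2h}\,W(x_i)\big(2\chi(y_j)-\chi(y_{j+1})-\chi(y_{j-1})\big)=O(h^2).$$
On the support of $\varphi_{ij}$ we have $u_h=W(x)\chi(y_j)+O(h)$. Also $\int\varphi_{ij}\,dy=h\varphi_i(x)$. Therefore
$$k^2(u_h,\varphi_{ij})=k^2h\chi(y_j)\int W\varphi_i+O(k^2h^3).$$
Combining these formulas,
$$B_h(u_h,\varphi_{ij})=h\chi(y_j)r_i+O(k^2h^3)=O\big(kh^2(e^{-c\mu}+kh)\big).$$
The residuals at all other nodes vanish.

Let $f\in V_h$ satisfy $(f,v)=B_h(u_h,v)$ for all $v\in V_h$. The mass matrix has eigenvalues $\simeq h^2$, and there are $O(h^{-2})$ nodes. Since $kh=1/m$, it follows that
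$$\|f\|\lesssim k(e^{-c\mu}+1/m).$$
By (20), $\|u_h\|\gtrsim\mu^{-1/2}$. For $m\ge e^{c\mu}$, either (2) is singular or
$$C_{\rm st}\ge k\|u_h\|/\|f\|\gtrsim\mu^{-1/2}e^{c\mu}.$$
Decreasing $c$ proves the theorem. ∎
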